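\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\calC{{\mathcal C}}
\def\calD{{\mathcal D}}
\def\barD{{\overline{\mathcal D}}}
\def\Serre{{\mathcal S}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\stmod}{\mathbf{stmod}}

\begin{document}

\title[Sectional Paths and the Graded Center]
{Sectional Paths and the Graded Center of a Triangulated Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlson and Webb gave conditions under which an element of the graded
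center of a Calabi-Yau triangulated category is non-zero on every object
of an Auslander-Reiten component. We give a short proof, which follows a
single sectional path and makes no use of functor categories. One
exception has to be added to their statement, namely finite components
shaped like a M\"obius band, and we show by an example that it cannot be
omitted. The exception does not arise for group algebras.

The same methods apply to wild blocks, and they give a short construction
of the elements found by Carlson and Webb for groups with dihedral Sylow
2-subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\calC$ be a triangulated category with shift $\Sigma$. An element of
degree $r$ in its graded center is a natural transformation
$\alpha:\Id_\calC\to\Sigma^r$ satisfying
$\alpha_{\Sigma U}=(-1)^r\Sigma\alpha_U$. For stable module categories,
Linckelmann \cite{Lin} used almost split sequences to produce elements
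supported on one $\Sigma$-orbit, and Linckelmann and Stancu \cite{LS}
attached further elements to periodic modules. All of these annihilate
every non-isomorphism between indecomposable objects. Carlson and Webb
asked how small the support of an element without this property can be.
Their main theorem \cite[Theorem 3.4]{CW} concerns a component of the
Auslander-Reiten quiver of a Calabi-Yau category. Under two conditions on
the component and a finiteness condition on $\alpha$, it asserts that such
an element is non-zero throughout the component. They applied it to wild
blocks, and constructed examples for groups with dihedral Sylow
2-subgroups \cite[Theorem 4.3]{CW}.

The proof in \cite{CW}, which is the only one we know of, first develops
the theory of socles and composition factors of functors on $\calC$, and
then compares the composites along all paths between two vertices of the
quiver. Our purpose is to give a proof that needs neither step. Call $U$
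\textit{active} if $\alpha_U$ fails to annihilate some radical morphism.
If an active object has an inactive neighbor, we walk away from that
neighbor along a sectional path. Serre duality shows that the objects we
meet stay active until the path has returned to the $\tau$-orbit where it
began. By then it has met every $\tau$-orbit, which is a contradiction.

This last step fails on a finite component shaped like a M\"obius band,
and so does the theorem: \emph{as printed, \cite[Theorem 3.4]{CW} is
false}. Proposition~\ref{counterexample} gives a counterexample with three
indecomposable objects. We prove the theorem, with its original hypotheses
and conclusion, for every component that is not a M\"obius band. This
includes all infinite components and all components for group algebras.
The consequences for wild blocks follow from the same walk. In the last
section we reprove the dihedral theorem by a construction that uses only
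the shape of the component.

Several ideas are borrowed. The use of Serre duality to produce a morphism
$\Sigma^{r-d}U\to U$ in a $d$-Calabi-Yau category is due to Carlson and
Webb, as is the plan of passing from an object to its neighbors. Traces
are used as in Reiten and Van den Bergh \cite{RV}. Moving a relation along
a sectional path one mesh at a time is a classical technique, found in
work of Bautista and Smal\o\ \cite{BS}, Igusa and Todorov \cite{IT} and
Liu \cite{Liu1}.

As in \cite{CW}, the field $k$ is algebraically closed and $\calC$ is
$k$-linear, Hom-finite and Krull-Schmidt. We take $\Sigma$ to be an
automorphism. The \textit{support} of a natural transformation is the set
of isomorphism classes of indecomposable objects at which it is non-zero.
References to \cite{CW} follow the numbering of the arXiv version.

\section{Serre duality and sectional paths}

We begin with the standard facts that we use. Suppose that $\calC$ has a
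Serre functor $\Serre$. Then there are linear forms
$\tr:\Hom_\calC(X,\Serre X)\to k$ such that $(f,g)\mapsto\tr(gf)$ is a
perfect pairing between morphisms $f:X\to Y$ and $g:Y\to\Serre X$, and
\begin{equation}\label{trace}
\tr(gf)=\tr(\Serre f\circ g).
\end{equation}
Each indecomposable object $U$ has an Auslander-Reiten triangle
\[
\tau U\to E(U)\to U\to\Serre U,\qquad \tau=\Sigma^{-1}\Serre;
\]
see \cite[Chapter I]{RV}. We call $E(U)\to U$ a \textit{sink map}. The
indecomposable summands of $E(U)$, counted with multiplicity, are the
\textit{middle terms} of the mesh ending at $U$.

Write $\Rad$ for the radical of $\calC$ and
$\Rad^\infty=\bigcap_n\Rad^n$. A morphism between indecomposable objects
is radical if it is not an isomorphism, and irreducible if it lies in
$\Rad$ but not in $\Rad^2$. For indecomposable $U$ and $V$ the following
hold; see \cite[I.4]{Hap} and \cite{Liu2}.
\begin{enumerate}
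\item[(A)] A morphism to $U$ is radical if and only if it factors through
the sink map.
\item[(B)] The components of $\tau U\to E(U)$ and $E(U)\to U$ at the
middle terms are irreducible. Every irreducible morphism $V\to U$ is a
component of a sink map.
\item[(C)] The multiplicity of $V$ in $E(U)$ equals that of $\tau U$ in
$E(V)$. It is the dimension of $\Rad(V,U)/\Rad^2(V,U)$.
\end{enumerate}
Let $\Gamma$ be a component of the Auslander-Reiten quiver. Since it is
connected, (C) has the following consequence.
\begin{enumerate}
\item[(D)] If a non-empty union of $\tau$-orbits in $\Gamma$ contains the
indecomposable summands of $E(U)$ whenever it contains $U$, then it is all
of $\Gamma$.
\end{enumerate}

The first lemma is a case of Liu's argument on degrees of irreducible
morphisms \cite{Liu1}. We include the proof.

\begin{lemma}\label{composites}
Suppose that each mesh of $\Gamma$ has exactly two middle terms. Then a
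composite of $n$ irreducible morphisms between objects of $\Gamma$ never
lies in $\Rad^{n+1}$. In particular, $\Gamma$ has no oriented cycle.
\end{lemma}

\begin{proof}
It suffices to show that if $f:V\to U$ is irreducible in $\Gamma$ and
$fh\in\Rad^{n+1}$, then $h\in\Rad^n$. This is trivial for $n=0$. For
$n>0$ take an Auslander-Reiten triangle beginning
\[
\tau U\xrightarrow{\binom{f'}{g'}}V\oplus W\xrightarrow{(f,\,g)}U.
\]
By (A) we have $fh=fa+gb$ with $a,b\in\Rad^n$. By exactness, $h-a=f'c$ and
$-b=g'c$ for some $c$. Induction applied to $g'$ gives $c\in\Rad^{n-1}$,
so $h\in\Rad^n$. The last assertion holds because the radical of
$\End_\calC(U)$ is nilpotent.
\end{proof}

For the rest of this section, suppose that each mesh of $\Gamma$ has at
most two middle terms. The \textit{rim} of $\Gamma$ consists of the $U$
for which $E(U)$ is indecomposable. We call $\Gamma$ a \textit{M\"obius
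band} if it is finite and its rim is exactly one $\tau$-orbit.

Choose $U_0$ in $\Gamma$ and write $E(U_0)\cong U_1\oplus\tau U_{-1}$,
each summand being indecomposable or zero. By (C) and the Krull-Schmidt
property, the rule
\begin{equation}\label{line}
E(U_i)\cong U_{i+1}\oplus\tau U_{i-1}\qquad\text{whenever }U_i\ne0
\end{equation}
continues this sequence uniquely in both directions, where all terms
beyond a zero term are taken to be zero. We call $(U_i)_{i\in\ZZ}$ a
\textit{line}. Its non-zero terms are indexed by an interval $J$ and form
a path $\cdots\to U_1\to U_0\to U_{-1}\to\cdots$, which is sectional if
there are no multiple arrows. By (D), a line meets every $\tau$-orbit of
$\Gamma$. The next lemma says that a segment with both ends in one
$\tau$-orbit usually does so already.

\begin{lemma}\label{return}
Let $(U_i)$ be a line with $U_n\cong\tau^mU_0$ for some $n\ge1$ and
$m\in\ZZ$. Then either $U_0,\dots,U_n$ meet every $\tau$-orbit of
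$\Gamma$, or $\Gamma$ is a M\"obius band.
\end{lemma}

\begin{proof}
The object $\tau U_{n-1}$ is a summand of
$E(U_n)\cong\tau^mU_1\oplus\tau^{m+1}U_{-1}$. If it is isomorphic to the
second summand, then the $\tau$-orbits of $U_0,\dots,U_{n-1}$ contain
$U_{-1}$ and $U_n$, so they make up $\Gamma$ by (D).

Otherwise the sequences $(\tau^mU_i)$ and $(\tau^iU_{n-i})$ agree at $i=0$
and $i=1$. Both satisfy \eqref{line}, so
\begin{equation}\label{reflection}
\tau^mU_i\cong\tau^iU_{n-i}\qquad\text{for all }i.
\end{equation}
If $n=2m$, the case $i=m+1$ gives $E(U_m)\cong U_{m+1}\oplus U_{m+1}$.
Then $E(U_{m+1})\cong\tau U_m\oplus\tau U_m$ by (C), and the $\tau$-orbits
of $U_m$ and $U_{m+1}$ make up $\Gamma$ by (D).

Suppose that $n\ne2m$. Using \eqref{reflection} twice gives
$\tau^{2m}U_i\cong\tau^nU_i$. Thus every $\tau$-orbit is finite, and
$\Gamma$ has an oriented cycle. By Lemma~\ref{composites}, $J\ne\ZZ$. As
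$J$ is stable under $i\mapsto n-i$, it is finite, and hence so is
$\Gamma$. The rim consists of the $\tau$-orbits of the two ends of the
line, and these coincide by \eqref{reflection}.
\end{proof}

\section{The support of an element of the graded center}

In this section $\calC$ is $d$-Calabi-Yau, so that we may take
$\Serre=\Sigma^d$. Let $\alpha:\Id_\calC\to\Sigma^r$ belong to the graded
center, and put $\Phi=\Sigma^{r-d}$, so that $\Sigma^r=\Serre\Phi$. An
indecomposable object $U$ is \textit{active} if $\alpha_Uf\ne0$ for some
radical morphism $f$ to $U$. Active objects lie in the support of
$\alpha$. They form a union of $\tau$-orbits, because $\alpha$ commutes up
to sign with $\tau=\Sigma^{d-1}$.

Serre duality enters through the following observation.

\begin{lemma}\label{duality}
Let $f:V\to U$ be a morphism between indecomposable objects with
$\alpha_Uf\ne0$.
\begin{enumerate}
\item There is a morphism $g:\Phi U\to V$ with $\alpha_Ufg\ne0$.
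\item If $f$ is radical, then $V$ is active.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the pairing is perfect, $\tr(\alpha_Ufg)\ne0$ for some
$g:\Phi U\to V$. By naturality and \eqref{trace},
\[
\tr(\alpha_Ufg)=\tr(\Serre\Phi f\circ\alpha_Vg)
=\tr(\alpha_V\circ g\circ\Phi f).
\]
If $f$ is radical, so is $g\circ\Phi f$.
\end{proof}

We now carry out the walk described in the introduction.

\begin{proposition}\label{walk}
Let $(U_i)$ be a line in a component whose meshes have at most two middle
terms. Suppose that $U_0$ is active and that $U_{-1}$ is zero or inactive.
Then one of the following holds.
\begin{enumerate}
\item For some $n\ge1$, the objects $U_0,\dots,U_n$ are active and
$U_n\cong\Phi U_0$.
\item For all $i\ge0$, the object $U_i$ is active and
$\alpha_{U_0}\Rad^i(U_i,U_0)\ne0$. In this case the support of
$\Hom_\calC(-,\alpha_{U_0})$ is infinite.
\end{enumerate}
\end{proposition}

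\begin{proof}
For each $i\ge0$ with $U_i\ne0$ we choose a sink map
\[
(f_{i+1},w_i):U_{i+1}\oplus\tau U_{i-1}\to U_i
\]
in such a way that $\beta_i=\alpha_{U_0}f_1\cdots f_i$ satisfies
$\beta_iw_i=0$. For $i=0$ any sink map will do, by Lemma~\ref{duality}(2).
Suppose that the $i$th has been chosen and that $U_{i+1}\ne0$. The first
map of its Auslander-Reiten triangle has components
$w_{i+1}:\tau U_i\to U_{i+1}$ and $a:\tau U_i\to\tau U_{i-1}$ with
$f_{i+1}w_{i+1}+w_ia=0$. Hence
\[
\beta_{i+1}w_{i+1}=-\beta_iw_ia=0,
\]
and by (B) we can complete $w_{i+1}$ to the next sink map.

Suppose that $\beta_n\ne0$ and $\beta_nf_{n+1}=0$ for some $n$. Then
$\beta_n$ annihilates the sink map of $U_n$, and so every radical morphism
to $U_n$. Thus $n\ge1$, as $U_0$ is active. Moreover, the morphism
$\Phi U_0\to U_n$ provided by Lemma~\ref{duality}(1) must be an
isomorphism. The objects $U_1,\dots,U_n$ are active by
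Lemma~\ref{duality}(2), so (1) holds.

Otherwise $\beta_i\ne0$ for all $i\ge0$. Then every $U_i$ with $i\ge0$ is
active and lies in the support of $\Hom_\calC(-,\alpha_{U_0})$. If this
support were finite, the direct sum of its members would have an
endomorphism algebra with nilpotent radical, forcing $f_1\cdots f_i=0$ for
large $i$. So (2) holds.
\end{proof}

The next result is \cite[Theorem 3.4]{CW}, with the necessary proviso
added at the end.

\begin{theorem}\label{main}
Let $\alpha:\Id_\calC\to\Sigma^r$ be an element of the graded center of
$\calC$, and let $\Gamma$ be a component of the Auslander-Reiten quiver.
Assume that
\begin{enumerate}
\item $\calC$ is $d$-Calabi-Yau;
\item $\Sigma^{r-d}U$ belongs to the $\tau$-orbit of $U$, for each $U$ in
$\Gamma$;
\item no mesh of $\Gamma$ has more than two middle terms;
\item $\Hom_\calC(-,\alpha_U)$ has finite support for each $U$ in
$\Gamma$, and one of these supports has at least two elements.
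\end{enumerate}
Then $\alpha_U\ne0$ for every $U$ in $\Gamma$, and indeed every such $U$
is active, provided that $\Gamma$ is not a M\"obius band.
\end{theorem}

\begin{proof}
By (4), some object of $\Gamma$ is active. If not all are, then by (D)
there is an active $U_0$ such that $E(U_0)$ has an inactive indecomposable
summand $\tau U_{-1}$. Let $(U_i)$ be the resulting line. By (4) and
Proposition~\ref{walk}, there is an $n\ge1$ such that $U_0,\dots,U_n$ are
active and $U_n\cong\Sigma^{r-d}U_0$. By (2) and Lemma~\ref{return}, these
objects meet every $\tau$-orbit of $\Gamma$. Hence every object of
$\Gamma$ is active, a contradiction.
\end{proof}

\begin{remark}
The proviso is empty when $\Gamma$ is infinite. It is also empty when
$\calC$ is the stable module category of a group algebra or of one of its
blocks. There a finite component belongs to a block with cyclic defect
group and is a cylinder $\ZZ A_l/\langle\tau^e\rangle$ \cite{GR}, whose
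rim is empty or consists of two $\tau$-orbits.

On a M\"obius band the conclusion still holds if some object $U_0$ of the
rim is active. Indeed, apply Proposition~\ref{walk} with $U_{-1}=0$. Then
$U_n\cong\Phi U_0$ is on the rim, so the active objects $U_0,\dots,U_n$
form the whole line.
\end{remark}

In general, however, the proviso cannot be dropped.

\begin{proposition}\label{counterexample}
Let $k=\CC$, let $\calC$ be the stable category of maximal Cohen-Macaulay
modules over $R=\CC[[t^2,t^7]]$, and let $\alpha$ be multiplication by
$t^2$. The Auslander-Reiten quiver of $\calC$ is connected, and conditions
{\rm(1)--(4)} of Theorem~\ref{main} hold with $r=d=0$. Nevertheless
$\alpha$ vanishes on an indecomposable object.
\end{proposition}

\begin{proof}
The ring $R$ is the curve singularity of type $A_6$, and we recall its
Auslander-Reiten theory from \cite[Chapters 3 and 5]{Yos}. The category
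$\calC$ is Hom-finite, Krull-Schmidt and triangulated. By Auslander's
duality its Serre functor is $\Sigma^{\dim R-1}=\Id_\calC$. Put
$R_j=\CC[[t^2,t^{2j+1}]]$. The indecomposable objects are $R_0$, $R_1$ and
$R_2$. They are fixed by $\tau$, and
\[
E(R_0)\cong R_0\oplus R_1,\qquad E(R_1)\cong R_0\oplus R_2,\qquad
E(R_2)\cong R_1.
\]
Since $\Sigma$ is $R$-linear, $\alpha$ lies in the graded center. This
gives (1), (2), (3) and the finiteness in (4).

A non-zero homomorphism $R_1\to R$ is multiplication by a power series $q$
with $q,\,qt^3\in R$. As $R$ has no element of order $1$, $3$ or $5$, the
order of $q$ is at least $4$. So a homomorphism $R_1\to R_0$ that factors
through a free module has image in $t^4R_0$. Hence
$\alpha_{R_0}\iota\ne0$ in $\calC$, where $\iota:R_1\to R_0$ is the
inclusion. The support of $\Hom_\calC(-,\alpha_{R_0})$ therefore contains
both $R_0$ and $R_1$, which completes (4).

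On the other hand $t^2R_2\subseteq R\subseteq R_2$. Thus $\alpha_{R_2}$
factors through $R$ and is zero in $\calC$.
\end{proof}

The argument in \cite{CW} assumes that any path from $\Sigma^{r-d}U$ to
$U$ can be turned into any other by moving it across meshes. For $U=R_1$
above, the path given by Proposition~\ref{walk} is
$R_1\to R_0\to R_0\to R_1$. It is sectional, so it cannot be moved to pass
through $R_2$.

The applications in \cite{CW} concern components of tree class $A_\infty$.
For these, Proposition~\ref{walk} is all that is needed.

\begin{corollary}\label{A-infinity}
Let $\calC$ be Calabi-Yau, and let $\Gamma$ be a component of the form
$\ZZ A_\infty$ or $\ZZ A_\infty/\langle\tau^e\rangle$ that contains an
active object. Let $U$ be an active object of $\Gamma$ closest to the rim.
Then every object of $\Gamma$ at least as far from the rim as $U$ is
active, the support of $\Hom_\calC(-,\alpha_U)$ is infinite, and
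$\alpha_Uf\ne0$ for some $f\in\Rad^\infty(\Phi U,U)$. In particular,
condition {\rm(4)} of Theorem~\ref{main} never holds on a component of
this form.
\end{corollary}

\begin{proof}
Let $l$ be the distance from $U$ to the rim. Take the line with $U_0=U$ in
which $U_i$ has distance $l+i$ for $i\ge0$. Then $U_{-1}$ is zero or
inactive. The equivalence $\Phi$ preserves distance from the rim, so case
(1) of Proposition~\ref{walk} is impossible, and case (2) holds. By
Lemma~\ref{duality}(1) we get $\alpha_U\Rad^i(\Phi U,U)\ne0$ for all $i$.
By Hom-finiteness, $\Rad^i(\Phi U,U)=\Rad^\infty(\Phi U,U)$ for large $i$.
\end{proof}

\begin{corollary}\label{wild}
Let $B$ be a wild block of a group algebra, and let
$\alpha:\Id\to\Sigma^r$ belong to the graded center of $\stmod(B)$.
\begin{enumerate}
\item If $\alpha_Uf\ne0$ for some non-isomorphism $f:V\to U$ between
indecomposable objects, then there is such a morphism in $\Rad^\infty$,
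and the support of $\alpha$ contains infinitely many $\tau$-orbits.
\item If the support of $\alpha$ consists of finitely many $\tau$-orbits,
then $\alpha$ is a finite sum of elements of the graded center, each
supported on one $\Sigma$-orbit. Each non-zero $\alpha_U$ with $U$
indecomposable is the third morphism of an Auslander-Reiten triangle.
\end{enumerate}
\end{corollary}

\begin{proof}
The category is $(-1)$-Calabi-Yau, and by Erdmann's theorem \cite{Erd} all
its components have tree class $A_\infty$. So (1) follows from
Corollary~\ref{A-infinity}. In (2) there is therefore no active object,
which gives the last assertion. It also shows that both composites in the
naturality square of a radical morphism vanish. Hence, keeping $\alpha$ on
one $\Sigma$-orbit and replacing it by zero on the others, we again get an
element of the graded center.
\end{proof}

These are Corollaries 3.5 and 3.6 of \cite{CW}, with membership of
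$\Rad^\infty$ in place of the condition, used there, of not being a
composite of irreducible morphisms.

\section{An example: components of type $\ZZ A_\infty^\infty$ and dihedral
groups}

In this section we read the computation in Lemma~\ref{duality} backwards,
obtaining a natural transformation from a family of linear forms. This
takes the place of the exact sequences and tensor products of endotrivial
modules in \cite[Section 4]{CW}. The case $m=0$ of the next proposition is
Linckelmann's construction, carried out at every vertex of a component.

\begin{proposition}\label{construction}
Suppose that $\calC$ has a Serre functor $\Serre$ and a component $\calD$
isomorphic to $\ZZ A_\infty^\infty$. For each $m\ge0$ there is a natural
transformation $\psi:\Id_\calC\to\Serre\tau^m$ with support $\calD$ and
with the following property. Let $f:V\to U$, where $U$ is in $\calD$ and
$V$ is indecomposable. Then $\psi_Uf\ne0$ if and only if
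$f\notin\Rad^\infty$ and $V$ is one of the $(m+1)^2$ vertices lying on
paths from $\tau^mU$ to $U$.
\end{proposition}

\begin{proof}
By (A) and (B), $\Rad^j(V,U)$ is spanned modulo $\Rad^{j+1}$ by composites
along paths of length $j$. So $\Hom_\calC(V,U)=\Rad^\infty(V,U)$ if there
is no path from $V$ to $U$. The quiver $\calD$ is a square grid whose
squares are the meshes. Thus all paths between two given vertices have the
same length $l$, and by the mesh relations their composites are
proportional modulo $\Rad^{l+1}$. Let $\barD$ be the full subcategory on
the objects of $\calD$, taken modulo $\Rad^\infty$. With
Lemma~\ref{composites}, we see that $\Hom_\barD(V,U)$ has dimension one if
there is a path from $V$ to $U$ and is zero otherwise, and that composites
of non-zero morphisms in $\barD$ are non-zero. In particular, non-zero
morphisms can be canceled.

It follows that for non-zero $f:V\to U$ in $\barD$, the equation
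\[
f\eta_V=\eta_U\circ\tau f
\]
defines a linear bijection between the elements
$\eta_V\in\Hom_\barD(\tau V,V)$ and $\eta_U\in\Hom_\barD(\tau U,U)$. These
bijections do not depend on $f$ and are compatible with composition. Any
two vertices can be reached by paths from a common vertex, so a choice of
$\eta_U$ at one vertex extends uniquely to all of them. Thus there is a
nowhere zero natural transformation $\eta:\tau\to\Id$ on $\barD$, unique
up to a scalar. Let $\eta^m:\tau^m\to\Id$ be its $m$th iterate.

For $U$ in $\calD$, define a linear form $\lambda_U$ on
$\Hom_\calC(\tau^mU,U)$ by the equation $h=\lambda_U(h)\eta^m_U$ in
$\barD$. For all other indecomposable $U$ put $\lambda_U=0$. We claim that
\[
\lambda_U(fg)=\lambda_V(g\circ\tau^mf)
\]
for all $f:V\to U$ and $g:\tau^mU\to V$ with $U$ and $V$ indecomposable.
Both sides vanish unless $U$ and $V$ lie in $\calD$ and $f\ne0$ in
$\barD$. In that case, with $c=\lambda_U(fg)$, we have
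$fg\circ\tau^mf=c\,\eta^m_U\circ\tau^mf=c\,f\eta^m_V$ in $\barD$, and we
cancel $f$.

By Serre duality there is a unique $\psi_U:U\to\Serre\tau^mU$ with
$\tr(\psi_Uh)=\lambda_U(h)$ for all $h$. The claim and \eqref{trace} give
\[
\tr(\psi_Ufg)=\tr(\psi_V\circ g\circ\tau^mf)
=\tr(\Serre\tau^mf\circ\psi_Vg)
\]
for all $g$, so that $\psi_Uf=\Serre\tau^mf\circ\psi_V$. Hence $\psi$
extends additively to a natural transformation on $\calC$, with support
$\calD$. Finally, for $U$ in $\calD$ we have $\psi_Uf\ne0$ exactly when
$fg\notin\Rad^\infty$ for some $g:\tau^mU\to V$. By the first paragraph,
this is the stated condition.
\end{proof}

Now let $k$ have characteristic $2$, and let $G$ be a finite group whose
Sylow 2-subgroups are dihedral of order at least $8$. We need one known
fact about $kG$: a component of the stable Auslander-Reiten quiver that
contains a module of odd dimension is isomorphic to $\ZZ A_\infty^\infty$.
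See \cite{Web} for the component of the trivial module, and
\cite{AC, Kaw} for the passage to the others. The first assertion below
contains \cite[Theorem 4.3]{CW}.

\begin{theorem}\label{dihedral}
Let $\calD$ be a component for $\stmod(kG)$ that contains a module of odd
dimension, and let $n\ge1$. There is a natural transformation
$\psi:\Id\to\Omega^{2n-1}$ whose support is exactly $\calD$. For $U$ in
$\calD$, the morphism $\psi_U$ annihilates $\Rad^\infty$, and the support
of $\Hom(-,\psi_U)$ has $n^2$ elements.

Moreover, $\psi$ agrees on $\calD$ with an element of the graded center
whose support is $\calD\cup\Omega\calD$. For $n\ge2$ this element
satisfies the hypotheses of Theorem~\ref{main} on $\calD$.
\end{theorem}

\begin{proof}
Here $\Sigma=\Omega^{-1}$, $\Serre=\Omega$ and $\tau=\Omega^2$. The first
part is Proposition~\ref{construction} with $m=n-1$.

For the second part, put $\psi'_U=\Omega^{-1}\psi_{\Omega U}$. In
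characteristic $2$, the graded center consists of the natural
transformations fixed by this operation. Taking $g$ to be an identity in
\eqref{trace} shows that $\tr$ is invariant under $\Omega$. Hence
\[
\tr(\psi'_Uh)=\lambda_{\Omega U}(\Omega h),\qquad
\tr(\psi''_Uh)=\lambda_{\tau U}(\tau h).
\]
Naturality of $\eta$ with respect to $\eta_U$ reads
$\eta_U\eta_{\tau U}=\eta_U\circ\tau\eta_U$, so
$\eta_{\tau U}=\tau\eta_U$. Therefore
$\lambda_{\tau U}(\tau h)=\lambda_U(h)$ and $\psi''=\psi$.

If $\Omega\calD\ne\calD$, then $\psi+\psi'$ is the required element. If
$\Omega\calD=\calD$, the uniqueness of $\eta$ shows that the family
$\Omega^{-1}\eta_{\Omega U}$ is a scalar multiple of $\eta$. So
$\psi'=c\psi$ for a scalar $c$. Then $c^2=1$, whence $c=1$, and $\psi$
itself will do. In both cases $\Sigma^{r-d}=\tau^{n-1}$, and conditions
(1)--(4) of Theorem~\ref{main} hold for $n\ge2$.
\end{proof}

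\end{document}
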